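# Néron local heights from unipotent Kummer maps: a proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betts proved that the Néron log-metric of a line bundle $L$ on an abelian variety over a local field is computed by the unipotent Kummer map of the $\mathbb G_m$-torsor $L^\times$, in the $\ell$-adic, $p$-adic and Hodge realisations. We give one short proof of all three statements. The reflection $s(x)=a-x$ exchanges $0$ and $a$, and $L\otimes s^*L^{-1}$ is algebraically trivial. This reduces the computation over each point $a$ to classical Kummer theory on a commutative algebraic group.

## 1. Introduction

### 1.1. The theorem

We treat three cases together. Each has a base field $K$, a coefficient field $F$, a group $\Gamma$, and an $F$-algebra $B$ with $\Gamma$-action.

| Case | $K$ | $F$ | $\Gamma$ | $B$ |
|---|---|---|---|---|
| $(\ell)$ | finite over $\mathbb Q_p$ | $\mathbb Q_\ell$, $\ell\ne p$ | $G_K$ | $\mathbb Q_\ell$ |
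| $(p)$ | finite over $\mathbb Q_p$ | $\mathbb Q_p$ | $G_K$ | $\mathsf B_{\rm cris}^{\varphi=1}$ |
| $(\infty)$ | $\mathbb C$ | $\mathbb R$ | Tannaka group of real mixed Hodge structures | $\mathbb R$ |

Let $v$ be the valuation with $v(p)=1$ if $K$ is $p$-adic, and let $v=-\log|\cdot|$ if $K=\mathbb C$.

For a smooth geometrically connected $K$-variety $X$ and $x,y\in X(K)$, let $\pi(X;x,y)$ be the $F$-pro-unipotent torsor of paths from $x$ to $y$. It is the geometric étale one in cases $(\ell)$ and $(p)$ [De]. In case $(\infty)$ it is the Betti one, with its mixed Hodge structure [Ha1, HZ]. These schemes form a groupoid with $\Gamma$-action, functorially in $X$. With $U=\pi(X;x,x)$, the *Kummer map* is
$$\kappa\colon X(K)\to H^1(\Gamma,U(F)),\qquad \kappa(y)=[\sigma\mapsto\gamma^{-1}\sigma(\gamma)],$$
where $\gamma$ is any $F$-point of $\pi(X;x,y)$. We write $c_B$ for the image of a class $c$ in $H^1(\Gamma,U(B))$. The class $\kappa(y)_B$ can be computed from any $B$-point $\gamma$.

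We use the following conventions for cocycles.

- Galois cocycles with values in $F$-points are continuous.
- We impose no continuity on cocycles with values in points over a period ring. This does not affect the definitions below, because the relation of being cohomologous involves no topology.
- In case $(\infty)$, cocycles are morphisms of schemes $\Gamma\to U$, and $\sigma$ denotes a point of $\Gamma$ over an arbitrary $\mathbb R$-algebra. Thus $H^1(\Gamma,U(\mathbb R))$ classifies $U$-torsors with compatible mixed Hodge structure.

For a unipotent group $W$ with $\Gamma$-action, put $\mathcal H(W)=H^1(\Gamma,W(F))$ in cases $(\ell)$ and $(\infty)$. In case $(p)$ put
$$H^1_g(W)=\ker\big(H^1(G_K,W(\mathbb Q_p))\to H^1(G_K,W(\mathsf B_{\rm st}))\big),$$
and let $\mathcal H(W)=H^1_{g/e}(W)$ be the quotient of $H^1_g(W)$ by the relation $c_B=c'_B$. In every case, $\mathcal H(W)$ is a subset of $H^1(\Gamma,W(B))$. There is a classical isomorphism $\mathcal H(F(1))\cong F$ taking the Kummer class of $t\in K^\times$ to $v(t)$.

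**Theorem** (Betts [Be1]). *Let $A/K$ be an abelian variety, $L$ a line bundle on $A$, and $L^\times$ the complement of the zero section. Let $o\in L^\times(K)$ lie over $0$, let $U=\pi(L^\times;o,o)$, and let $i\colon F(1)\to U$ be induced by the fibre over $0$. In each of the three cases:*

1. *The map $i_*\colon\mathcal H(F(1))\to\mathcal H(U)$ is bijective.*
2. *The composite*
$$L^\times(K)\xrightarrow{\ \kappa\ }\mathcal H(U)\xleftarrow{\ \sim\ }\mathcal H(F(1))\cong F$$
*is well defined and equals the Néron log-metric $\lambda$ normalised by $\lambda(o)=0$. If $K$ is $p$-adic, it is $\mathbb Q$-valued.*

In case $(p)$, "well defined" includes the assertion that $\kappa$ takes values in $H^1_g(U)$. There is no hypothesis on $L$ or on the reduction of $A$.

### 1.2. Previous work

The $\ell$-adic prototype for elliptic curves is due to Balakrishnan, Dan-Cohen, Kim and Wewers [BDKW]. Hain [Ha2] and Scholl [Sc] gave related descriptions of local height pairings by mixed extensions.

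Betts proves the theorem by characterising Néron log-metrics axiomatically and checking the axioms for the composite in (2). The substantial axiom is local constancy, or local boundedness over $\mathbb C$. His proof uses the following.

- **Case $(\ell)$.** It uses a general local constancy theorem [Be2, Theorem 1.1]. This extends a theorem of Kim and Tamagawa and rests on the triviality of prime-to-$p$ covers of a rigid disc.
- **Case $(p)$.** It uses a cosimplicial theory of non-abelian Bloch–Kato Selmer sets [Be1, §§4–6], the de Rham property of $U$, and local constancy modulo $H^1_e$. The last two are proved in [Be2] using relative $p$-adic Hodge theory (Scholze, Diao–Lan–Liu–Zhu, Shimizu). Betts's thesis used instead the comparison theorem of Andreatta–Iovita–Kim.
- **Case $(\infty)$.** It uses a classification of torsors with mixed Hodge structure, a manifold structure on their moduli, and the higher Albanese maps of Hain–Zucker [Be1, §8].

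I know of no other proof. The recent paper [BD] uses the theorem as an input, and a related computation in [Be3, Lemma 4.16] again goes through local constancy.

### 1.3. What is new

The new contribution is the proof, which uses none of the tools just listed and no result of [Be1] or [Be2]. It has three steps.

1. Any two points of $A(K)$ are joined by a unique $\Gamma$-fixed path with coefficients in $B$. The obstruction to lifting it to a fixed path in $L^\times$ lies in the *abelian* group $H^1(\Gamma,B(1))$.
2. If $L$ is algebraically trivial, then $L^\times$ is a commutative group. The obstruction and the log-metric are then homomorphisms that agree on $K^\times$ and kill compact subgroups, so they are equal.
3. For general $L$, passing to $L\otimes s^*L^{-1}$ doubles both quantities and reduces to step 2.

The only $p$-adic Hodge theory needed is contained in Bloch and Kato's examples of $\mathbb G_m$, formal groups and abelian varieties. The only iterated integrals we compute have length one. We do not reprove the results of [Be1, Be2] about arbitrary varieties and arbitrary unipotent groups, since the theorem does not need them.

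Several ideas are borrowed. The description of local heights by compact subgroups of extensions by $\mathbb G_m$ is Bloch's [Bl]. Canonical invariant paths are familiar from Besser [Bs] and Vologodsky [Vo]. Betts remarks in [Be1, §1.1] that the algebraically trivial case is essentially abelian. On the metric side, step 3 is a local form of the classical expression of the Néron–Tate height through the height pairing. The point here is that the Kummer class obeys the same identity, so that the abelian case implies the general one.

## 2. Classical inputs

A bar denotes projection to $A$ or to its fundamental group. Put $V=\pi(A;0,0)$. This is the rational Tate module of $A$, or $H_1(A(\mathbb C),\mathbb R)$.

**(A) Line bundles** [Mu, §8], [Se1, Ch. VII, §3]. Translations and $[-1]$ act trivially on the Néron–Severi group. Let $M$ be algebraically trivial and let $o\in M^\times(K)$ lie over $0$. Then $M^\times$ is a commutative algebraic group with identity $o$, and is an extension of $A$ by $\mathbb G_m$. Its group law is given by an isomorphism $\mathrm{pr}_1^*M\otimes\mathrm{pr}_2^*M\cong m^*M$, where $m$ is addition on $A$.

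**(B) Néron log-metrics** [La, Ch. 11, §1], [BG, §9.5]. Every line bundle $L$ on an abelian variety has a Néron log-metric, unique up to an additive constant. It is a continuous function $\lambda\colon L^\times(K)\to\mathbb R$ with $\lambda(tz)=v(t)+\lambda(z)$. Néron log-metrics are preserved by isomorphisms, tensor products, duals, and pullback along homomorphisms and translations.

**(C) The multiplicative group.** Let $\theta\in H^1(\Gamma,B(1))$ be the Kummer class of $p$ if $K$ is $p$-adic, and of $\exp(-1)$ if $K=\mathbb C$. Then:

- $\theta\neq0$, and the image of $H^1(\Gamma,F(1))$ in $H^1(\Gamma,B(1))$ is $F\theta$;
- $\kappa(t)_B=v(t)\theta$ for all $t\in K^\times$;
- in case $(p)$, $\theta$ becomes zero in $H^1(G_K,\mathsf B_{\rm st}(1))$.

In case $(\ell)$ this is Kummer theory. In case $(p)$ it is [BK, Example 3.9], together with the fact that the Kummer cocycle of $p$ is the coboundary of $\log[p^\flat]\in\mathsf B_{\rm st}$. In case $(\infty)$ the Kummer map is $\log\colon\mathbb C^\times\to\mathbb C/\mathbb R(1)$. Thus $\mathcal H(F(1))=F\theta$, and the isomorphism in the theorem sends $\theta$ to $1$.

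**(D) Abelian varieties.**

1. $(V\otimes B)^\Gamma=0$.
2. In cases $(\ell)$ and $(\infty)$, $H^1(\Gamma,V)=0$.
3. In case $(p)$, if a class in $H^1(G_K,V)$ becomes zero in $H^1(G_K,V\otimes\mathsf B_{\rm dR})$, then a positive integer multiple of it is the Kummer class of a point of $A(K)$.

For $p$-adic $K$, the group $A(K)_{\rm tors}$ is finite, so $V^\Gamma=0$. The same holds for the dual abelian variety. In case $(\ell)$, local duality and the Euler characteristic formula [Se2, Ch. II, §5] then give (2).

In case $(p)$, [BK, Example 3.11] gives (3). It also identifies the Bloch–Kato exponential with the injective Kummer map on $A(K)\otimes\mathbb Q$. The kernel of that exponential is $(V\otimes B)^\Gamma/V^\Gamma$, which gives (1).

In case $(\infty)$, $V$ is pure of weight $-1$, so $V_{\mathbb C}=V\oplus\mathrm{Fil}^0V_{\mathbb C}$. Hence both $V^\Gamma=V\cap\mathrm{Fil}^0$ and $H^1(\Gamma,V)=V_{\mathbb C}/(V+\mathrm{Fil}^0)$ vanish [Ca].

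**(E) Formal groups** [BK, Example 3.10.1]. In case $(p)$, let $\mathcal F$ be a commutative formal Lie group of finite height over $\mathcal O_K$. The Kummer class of every point of $\mathcal F(\mathfrak m_K)$ lies in the image of the Bloch–Kato exponential. That is, it becomes zero in $H^1(G_K,V_p\mathcal F\otimes B)$.

We also use that Galois cohomology with coefficients in a $\mathbb Q$-vector space restricts injectively to finite extensions of $K$. Indeed, restriction followed by corestriction is multiplication by the degree.

## 3. Fixed paths on commutative groups

From now on, a *path* from $x$ to $y$ is a $B$-point of $\pi(X;x,y)$. It is *fixed* if it is $\Gamma$-invariant. A fixed path from the base point to $y$ exists exactly when $\kappa(y)_B$ is trivial.

**Lemma 1.** *Let $G=M^\times$ be an extension of $A$ by $\mathbb G_m$ as in (A). If $g$ lies in a compact subgroup of $G(K)$, there is a fixed path from $o$ to $g$.*

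*Proof.* The fundamental group $W$ of $G$ is a vector group. For $p$-adic $K$ it is the rational Tate module, and $\kappa$ is the usual Kummer homomorphism defined by division points. An open subgroup of $G(K)$ meets a compact subgroup in a subgroup of finite index, and $H^1(\Gamma,W\otimes B)$ is torsion-free. So for $p$-adic $K$ it suffices to show that $g\mapsto\kappa(g)_B$ kills an open subgroup.

*Case $(\ell)$.* The group $G(K)$ has an open subgroup isomorphic to $\mathbb Z_p^d$. Its points have compatible systems of $K$-rational $\ell^n$-division points, so their Kummer classes vanish.

*Case $(p)$.* Since restriction is injective, we may enlarge $K$. By semistable reduction [SGA7, Exp. IX, Théorème 3.6], we may assume that the identity component $\mathcal A$ of the Néron model has semiabelian special fibre. As $\mathcal A$ is regular, $M$ extends to a line bundle $\mathcal M$ on it. After twisting by a multiple of the special fibre, $o$ generates $\mathcal M$ along the zero section.

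The group law of $G$ trivialises $m^*\mathcal M\otimes\mathrm{pr}_1^*\mathcal M^{-1}\otimes\mathrm{pr}_2^*\mathcal M^{-1}$ on the generic fibre of $\mathcal A\times\mathcal A$. The divisor of this trivialisation is a multiple of the irreducible special fibre. It is zero because $o\cdot o=o$. So the group law extends, making $\mathcal M^\times$ an extension of $\mathcal A$ by $\mathbb G_m$.

The special fibre of $\mathcal M^\times$ is semiabelian, so its formal group $\mathcal F$ has finite height. By (E) and the map $V_p\mathcal F\to W$, we have $\kappa(g)_B=0$ on the open subgroup $\mathcal F(\mathfrak m_K)$.

*Case $(\infty)$.* The scheme $\pi(G;o,g)$ is an affine space under $W=H_1(G(\mathbb C),\mathbb R)$. Its coordinate ring is generated by the space $E$ of affine functions, which is a mixed Hodge structure of weights $\geq0$. By the definition of the Hodge filtration [Ha1, §5], [HZ, §3], $\mathrm{Fil}^1E_{\mathbb C}$ consists of the functions $\gamma\mapsto\int_\gamma\omega$, where $\omega$ is a holomorphic $1$-form with logarithmic poles at infinity. These are the invariant forms on $G$: invariant forms are logarithmic on $\mathbb P(M\oplus\mathcal O)$, and both spaces have dimension $\dim A+1$.

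A real point $\gamma$ is fixed exactly when evaluation at $\gamma$ is a morphism of mixed Hodge structures $E\to\mathbb R(0)$. This means that $\int_\gamma\omega=0$ for every invariant form $\omega$.

Integration of invariant forms identifies $G(\mathbb C)$ with $\operatorname{Lie}G/\Lambda$, where $\Lambda=H_1(G(\mathbb C),\mathbb Z)$. A compact subgroup maps to zero in the real vector space $\operatorname{Lie}G/\mathbb R\Lambda$. So for a topological path $\gamma$ from $o$ to $g$, the functional $\int_\gamma$ lies in $\mathbb R\Lambda$. Subtracting the corresponding element of $W=\Lambda\otimes\mathbb R$ from $\gamma$ gives a fixed path. ∎

**Corollary 2.** *Any two points of $A(K)$ are joined by exactly one fixed path.*

*Proof.* Apply Lemma 1 to the compact subgroup $A(K)\times\{1\}$ of $(A\times\mathbb G_m)(K)$, and project to $A$. This joins every point to $0$ by a fixed path, which gives existence. Two fixed paths with the same endpoints differ by a fixed loop. After translation this loop lies in $(V\otimes B)^\Gamma$, which is zero by (D1). ∎

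## 4. The obstruction to lifting a fixed path

Let $X\to A$ be a torsor under $T=\mathbb G_m^r$. We need only $r=1,2$. For $x\in X(K)$ there is a central extension
$$1\to F(1)^r\to\pi(X;x,x)\to\pi(A;\bar x,\bar x)\to1.\tag{4.1}$$
Indeed, over $\mathbb C$ the topological fundamental groups form such an extension, because $\pi_2(A(\mathbb C))=0$. Malcev completion is exact on finitely generated nilpotent groups, and the étale case follows by comparison. The sequence is exact on $B$-points, as one sees on Lie algebras.

The action $T\times X\to X$ gives a $\Gamma$-equivariant action of $B(1)^r$ on the paths between any two points of $X$. By functoriality, it satisfies
$$(b'\cdot\gamma')(b\cdot\gamma)=(b+b')\cdot(\gamma'\gamma)\tag{4.2}$$
for composable paths. By (4.1), the paths from $x$ to $y$ lifting a given path from $\bar x$ to $\bar y$ form a torsor under $B(1)^r$.

Let $\gamma$ be a path from $x$ to $y$ that lifts the fixed path from $\bar x$ to $\bar y$. Then $\sigma(\gamma)=b(\sigma)\cdot\gamma$ for a cocycle $b$. Changing the lift changes $b$ by a coboundary. Define
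$$\mu_X(x,y)=[b]\in H^1(\Gamma,B(1))^r.$$
We write $\mu_L$ when $X=L^\times$.

**Lemma 3.**

(a) *$\mu_X(x,z)=\mu_X(x,y)+\mu_X(y,z)$. In particular, $\mu_X(y,x)=-\mu_X(x,y)$.*

(b) *Let $X'$ be a torsor under a split torus $T'$ over an abelian variety $A'$. Let $f\colon X\to X'$ be a morphism with $f(tx)=\chi(t)f(x)$ for a homomorphism $\chi\colon T\to T'$. Then $\mu_{X'}(f(x),f(y))=\chi_*\mu_X(x,y)$.*

(c) *$\mu_L(z,tz)=v(t)\theta$ for $z\in L^\times(K)$ and $t\in K^\times$.*

(d) *If there is a fixed path from $x$ to $y$, then $\mu_X(x,y)=0$.*

(e) *$\kappa(z)_B=i_*\mu_L(o,z)$ in $H^1(\Gamma,U(B))$.*

*Proof.* Part (a) follows from (4.2), because a composite of fixed paths is fixed.

In (b), $f$ covers a morphism of varieties $A\to A'$, which need not preserve the origin. This morphism takes fixed paths to fixed paths. Now apply $f$ to the equation $\sigma(\gamma)=b(\sigma)\cdot\gamma$.

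For (c), view $\mathbb G_m$ as a torsor over the zero abelian variety. Apply (b) to $t\mapsto tz$ and use (C).

For (d), take $\gamma$ to be the given fixed path. For (e), note that $\gamma^{-1}\sigma(\gamma)=i(b(\sigma))$. ∎

## 5. The obstruction is the local height

**Proposition 4.** *Let $L$, $o$ and $\lambda$ be as in the theorem, and let $z\in L^\times(K)$. If $K$ is $p$-adic, then $\lambda(z)\in\mathbb Q$. In all three cases,*
$$\mu_L(o,z)=\lambda(z)\,\theta.$$

*Proof.* **Step 1: $L$ is algebraically trivial.** Give $L^\times$ the group law with identity $o$. By (A) and (B), the function $\lambda(zw)-\lambda(z)-\lambda(w)$ is constant. It vanishes at $z=w=o$, so $\lambda$ is a homomorphism. Its kernel $C$ is compact, being the set of unit vectors of a continuous metric on a line bundle over the compact space $A(K)$.

There is an integer $n\geq1$ with $n\lambda(z)\in v(K^\times)$. For $K=\mathbb C$ take $n=1$. For $p$-adic $K$, $\lambda$ induces a continuous homomorphism from the profinite group $A(K)$ to the circle $\mathbb R/v(K^\times)$, and such a homomorphism has finite image. This also shows that $\lambda(z)\in\mathbb Q$.

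Choose $t\in K^\times$ with $v(t)=n\lambda(z)$. Then $z^n=tc$ with $c\in C$. By Lemma 3(b), $\mu_L$ is invariant under translations of the group $L^\times$. Hence
$$n\,\mu_L(o,z)=\sum_{j=0}^{n-1}\mu_L(z^j,z^{j+1})=\mu_L(o,z^n)=\mu_L(o,c)+\mu_L(c,tc).$$
The first term on the right vanishes by Lemmas 1 and 3(d). The second is $v(t)\theta=n\lambda(z)\theta$ by Lemma 3(c). Divide by $n$.

**Step 2: $L$ is arbitrary.** Put $a=\bar z$, and let $s\colon A\to A$ be the reflection $s(x)=a-x$. By (A), the line bundle
$$M=L\otimes s^*L^{-1}$$
is algebraically trivial. Consider
$$X=\{(u,w)\in L^\times\times L^\times:\ \bar u+\bar w=a\},$$
which is a $\mathbb G_m^2$-torsor over $A$ via $(u,w)\mapsto\bar u$. The map
$$q\colon X\to M^\times,\qquad q(u,w)=u\otimes w^{-1},$$
is equivariant for $(t_1,t_2)\mapsto t_1/t_2$.

The points $x=(o,z)$ and $y=(z,o)$ of $X$ lie over $0$ and $a$. Lemma 3(b), applied to the two projections $X\to L^\times$, gives
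$$\mu_X(x,y)=\big(\mu_L(o,z),\ \mu_L(z,o)\big).$$
Applied to $q$, it then gives
$$\mu_M(q(x),q(y))=\mu_L(o,z)-\mu_L(z,o)=2\mu_L(o,z).\tag{5.1}$$

By (B), the Néron log-metric on $M$ that vanishes at $q(x)$ is
$$\lambda_M(u\otimes w^{-1})=\lambda(u)-\lambda(w)+\lambda(z).$$
Therefore
$$\lambda_M(q(y))=2\lambda(z).\tag{5.2}$$
Apply Step 1 to $M$ with base point $q(x)$. By (5.1) and (5.2), it says that $2\lambda(z)$ is rational for $p$-adic $K$, and that $2\mu_L(o,z)=2\lambda(z)\theta$. Divide by $2$. ∎

## 6. Proof of the theorem

**Lemma 5.** *The map $i_*\colon H^1(\Gamma,B(1))\to H^1(\Gamma,U(B))$ is injective. Its image consists of the classes that become zero in $H^1(\Gamma,V\otimes B)$.*

*Proof.* Suppose that two cocycles $b,b'$ with values in $B(1)$ satisfy $b'(\sigma)=u^{-1}b(\sigma)\sigma(u)$ for some $u\in U(B)$. Then $\bar u\in V\otimes B$ is fixed, so it is zero by (D1). Thus $u\in B(1)$ and $[b]=[b']$.

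Classes in the image of $i_*$ clearly project to zero. Conversely, suppose that a cocycle $c$ has projection $\bar c(\sigma)=\sigma(\bar u)-\bar u$. Lift $\bar u$ to $u\in U(B)$. The cohomologous cocycle $\sigma\mapsto u\,c(\sigma)\,\sigma(u)^{-1}$ takes values in $B(1)$. ∎

**Proof of part (1).** Injectivity follows from Lemma 5 in all cases. In cases $(\ell)$ and $(\infty)$, surjectivity follows from Lemma 5 and (D2).

In case $(p)$, let $c$ be a continuous cocycle whose class lies in $H^1_g(U)$. We must show that $[c]_B\in i_*(\mathbb Q_p\theta)$.

Since $\mathsf B_{\rm st}$ embeds in $\mathsf B_{\rm dR}$, (D3) gives $n\geq1$ and $a\in A(K)$ with $n[\bar c]=\kappa(a)$. By Corollary 2 we have $\kappa(a)_B=0$, so $[\bar c]_B=0$. By Lemma 5,
$$[c]_B=i_*\xi\qquad\text{for some }\xi\in H^1(G_K,B(1)).$$

Choose a finite extension $K'/K$ and a point $z\in L^\times(K')$ with $n\bar z=a$. Over $K'$ we have $[\bar c]=\kappa(\bar z)$. Since $U(\mathbb Q_p)\to V$ is surjective, we can represent $\kappa(z)$ by a cocycle $c_z$ whose projection to $V$ is exactly $\bar c|_{G_{K'}}$. Then
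$$c|_{G_{K'}}=c_z\,\eta$$
for a continuous cocycle $\eta$ with values in the central subgroup $\mathbb Q_p(1)$.

By Lemma 3(e) and Proposition 4 over $K'$, we have $[c_z]_B\in i_*(\mathbb Q\theta)$. By (C) over $K'$, we have $[\eta]_B\in\mathbb Q_p\theta$. Since $\eta$ is central, it follows that $[c]_B$ restricts to $i_*(r\theta)$ over $K'$, for some $r\in\mathbb Q_p$.

By Lemma 5 over $K'$, the classes $\xi$ and $r\theta$ have the same restriction to $G_{K'}$. Restriction is injective on $H^1(G_K,B(1))$, so $\xi=r\theta$, as required.

**Proof of part (2).** For $z\in L^\times(K)$, Lemma 3(e) and Proposition 4 give
$$\kappa(z)_B=i_*\big(\lambda(z)\theta\big).$$
In case $(p)$ we have $B\subset\mathsf B_{\rm st}$, and $\theta$ becomes zero over $\mathsf B_{\rm st}$ by (C). Hence $\kappa(z)\in H^1_g(U)$. So the composite in (2) is defined in every case, and the displayed formula says that its value at $z$ is $\lambda(z)$. Rationality is part of Proposition 4. ∎

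**Remark.** The surjectivity argument in case $(p)$ used only that $\bar c$ becomes trivial over $\mathsf B_{\rm dR}$. Its conclusion implies that $c$ becomes trivial over $\mathsf B_{\rm st}$. So $H^1_g(U)$ is the full preimage of $H^1_g(V)$, and the theorem is unchanged if $H^1_g$ is defined with $\mathsf B_{\rm dR}$, as in [BK] and [Be2].
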